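# Deciding the Algebraic Laws of Reactive and Concurrent Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Concurrent languages such as CSP and Circus are used through their algebraic laws. A law must hold for all component programs, all events and all state spaces, and laws are at present proved one at a time. In this paper, we show that they can be decided. We work in the stateful failures-divergences model, with sequential composition, internal and external choice, conditionals, loops, and synchronising parallel composition with name sets. Validity of a refinement law is EXPSPACE-complete, provided that the components iterated by the implementation are productive, that is, unable to terminate before communicating. The proviso is not needed when the state space is bounded, which includes stateless CSP, or when external choice and while loops are absent. In general it cannot be removed. Without it, the valid laws are not recursively enumerable, even for sequential programs, and so no effective calculus proves them all.

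## 1 Introduction

A reactive program interleaves updates to its own state with communication. In CSP [2, 3] and Circus [4], such programs are developed by applying algebraic laws, which rearrange choices, move code across a parallel composition, or restructure a loop. The letters in a law stand for arbitrary programs. These may be nondeterministic, divergent and infinite-state, so a law cannot be confirmed by model checking a few instances.

Foster, Ye, Cavalcanti and Woodcock [1] automate much of this reasoning. They calculate a contract for each side of a law and pass the resulting obligations to a theorem prover. Several of their results require a component to be *productive*: it must communicate before it terminates. Their tactics come with no guarantee of success, which leaves a basic question open. Can the laws of reactive programs be established automatically in every case?

For sequential programs without communication, Kleene algebra with tests gives a positive answer [5]. There is also one for regular expressions with interleaving [6]. For CSP, the classical completeness theorems concern terms without variables [7, 8]. We know of no decision procedure for laws that combine variables, synchronisation and iteration in a failures model, even without state.

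In this paper we give such a procedure, and determine why it cannot be unconditional. A law has the form $t \sqsubseteq u$, where $t$ is the specification and $u$ the implementation. We prove that each of the following problems is EXPSPACE-complete (Theorem 5.3):

1. validity over all state spaces, when every variable inside a loop of $u$ is productive;
2. validity over state spaces of a given finite size, with no restriction on the law;
3. validity over all state spaces, when the law has no external choice and $u$ has no while loop.

We then prove that validity in general is not recursively enumerable (Theorem 6.1). The laws used for this contain one external choice, and no parallel composition, hiding, assignment or test. Productivity, which enters [1] as a side condition for calculation, thus separates a decidable theory from one with no effective axiomatisation.

The explicit operations on data in our laws are copying and testing by unary predicate symbols. All other computation takes place inside the components, and is unrestricted.

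The decision procedure replaces each component by a *generic action*, which uses spare events to announce what it is doing. A specification that matches the announcements must use its components as the implementation did. Announcements are themselves events, however, and so they resolve external choices. Behaviour that involves no communication must therefore stay unannounced, and productivity is what bounds it.

In §2 we fix the model and the language. §3 defines generic actions, and §4 proves that they suffice to test any law. §5 removes the dependence on infinitely many data values and derives the decision procedure. §6 proves the negative result, and §7 illustrates the procedure. §8 discusses related work and concludes.

## 2 Preliminaries

This section presents the stateful failures-divergences model and the notion of law.

### 2.1 Reactive Actions

Let $\Sigma$ be a set of events and $S$ a set of states.

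**Definition 2.1 (Actions and Observations).** An *action* is a labelled transition system with a root node for each $s\in S$. Its labels are events, the internal step $\tau$, and termination signals $\checkmark s'$ for $s'\in S$. Suppose that a path of events and $\tau$ steps leads from the root for $s$ to a node $q$, and that its events form the trace $w$. The action then has the *observation* $(s,w,z)$ for each of these *statuses* $z$:

- $\bullet$ (*partial*), always;
- $\Uparrow$ (*divergent*), if an infinite $\tau$ path starts at $q$;
- $\checkmark s'$ (*terminated*), if $q$ has a transition with this label;
- $E\subseteq\Sigma$ (*quiescent*), if $q$ has no $\tau$ or termination transition and $E$ is the set of events that it accepts.

We call $s$ the *entry state* and $s'$ the *exit state*. An action is *productive* if it has no terminated observation with the empty trace $\varepsilon$.

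No finiteness is assumed. Observations have the following closure property.

> **(H)** If an action has $(s,w,z)$, then it has $(s,w',\bullet)$ for each prefix $w'$ of $w$. If $z$ is a set containing $e$, then it also has $(s,we,\bullet)$.

**Definition 2.2 (Refinement).** $P$ *covers* $(s,w,z)$ if one of the following holds:

- $P$ has $(s,w',\Uparrow)$ for a prefix $w'$ of $w$;
- $z$ is terminated and $P$ has $(s,w,z)$;
- $z$ is quiescent and $P$ has $(s,w,E)$ for some $E\subseteq z$.

We write $P\sqsubseteq Q$ if $P$ covers every non-partial observation of $Q$.

This is failures-divergences refinement. In the terminology of [1], the divergent observations determine the precondition of a contract, the quiescent ones its pericondition, and the terminated ones its postcondition.

### 2.2 Terms and Laws

A *signature* lists the following, all finite in number:

- $k\ge0$ registers, and some unary predicate symbols;
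- a set $N$ of *named events*;
- some *event classes*, one of which is called *spare*;
- some action variables, each of which may be declared productive.

Terms are given by the grammar

$$
\begin{aligned}
P,Q ::={}& X \mid \mathsf{Stop}\mid \mathsf{Chaos}\mid \langle\sigma\rangle\mid \mathsf{Do}(a)\mid P\sqcap Q\mid P\,\Box\,Q\mid P\,;Q\mid P\lhd b\rhd Q\\
&\mid P^{*}\mid \mathsf{while}\ b\ \mathsf{do}\ P\mid P\,[\![ns_1|cs|ns_2]\!]\,Q .
\end{aligned}
$$

Here $a\in N$. The assignment $\sigma$ copies values between registers, and $\mathsf{Skip}$ is the identity assignment. The condition $b$ is a Boolean combination of predicates applied to registers. The name sets $ns_1,ns_2$ are disjoint sets of registers. The synchronisation set $cs$ is a union of named events and non-spare classes. A *loop* is a star or a while loop.

**Definition 2.3 (Validity).** An *interpretation* chooses a set $V$ of values and a subset of $V$ for each predicate symbol, and puts $S=V^k$. It chooses a set of events for each class, so that the classes and $N$ partition $\Sigma$. It also chooses an action for each variable, which must be productive if so declared. A *law* $t\sqsubseteq u$ is *valid* if it holds in every interpretation.

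An equation is a pair of laws. A law about arbitrary synchronisation sets is expressed with one class for each region of their Venn diagram. The spare class is the region outside all of them, and an interpretation may leave it empty. Taking $k=0$ gives stateless CSP. Taking $k=1$ gives one arbitrary state space with arbitrary tests on it.

**Definition 2.4 (Observations of Terms).** The observations with entry state $s$ are as follows.

1. A variable has the observations of its action. Every constant has $(s,\varepsilon,\bullet)$. In addition, $\mathsf{Stop}$ has $(s,\varepsilon,\emptyset)$, $\mathsf{Chaos}$ has $(s,\varepsilon,\Uparrow)$, and $\langle\sigma\rangle$ has $(s,\varepsilon,\checkmark\sigma(s))$. The constant $\mathsf{Do}(a)$ has $(s,\varepsilon,\{a\})$, $(s,a,\bullet)$ and $(s,a,\checkmark s)$.
2. $P\sqcap Q$ has the observations of both operands. A conditional has those of the operand that $b$ selects in $s$.
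3. $P\,\Box\,Q$ has the observations of both operands, apart from the quiescent ones with empty trace. In their place it has $(s,\varepsilon,E_1\cup E_2)$ whenever $P$ has $(s,\varepsilon,E_1)$ and $Q$ has $(s,\varepsilon,E_2)$.
4. $P\,;Q$ has the non-terminated observations of $P$. It also has $(s,w_1w_2,z)$ whenever $P$ has $(s,w_1,\checkmark s_1)$ and $Q$ has $(s_1,w_2,z)$.
5. An observation of $P^*$ composes, as in (4), finitely many terminated observations of $P$, followed by either an observation of $\mathsf{Skip}$ or a non-terminated observation of $P$. For a while loop, $P$ is entered only in states satisfying $b$, and $\mathsf{Skip}$ only in the others. A while loop also has $(s,w,\Uparrow)$ if there is an infinite chain of terminated iterations whose traces concatenate to the finite trace $w$.
6. A parallel composition merges $(s,w_1,z_1)$ of $P$ with $(s,w_2,z_2)$ of $Q$. The traces synchronise on $cs$ and interleave otherwise. The statuses combine only in these ways.
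   - Two partial statuses give $\bullet$, and a divergent status with a partial one gives $\Uparrow$.
   - $\checkmark s_1$ and $\checkmark s_2$ give $\checkmark s'$, where $s'$ takes $ns_1$ from $s_1$, $ns_2$ from $s_2$, and the other registers from $s$.
   - $E_1$ and $E_2$ give $(E_1\cap E_2\cap cs)\cup((E_1\cup E_2)\setminus cs)$. One of the two may instead be terminated, and then counts as $\emptyset$.

These are the usual clauses, and they mirror the calculation theorems of [1]. As there, the star denotes finite iteration and introduces no divergence.

### 2.3 Witnesses

A *witness* of an observation is its derivation tree under Definition 2.4. Each node carries a subterm and an observation of that subterm. A leaf that carries a variable is a *call*. A call or iteration is *silent* if its trace is empty. Only a divergent while node can have infinitely many children.

Each node occupies a set of positions of the root's trace, and the witness records these sets. The children of a sequential or loop node split its positions into consecutive segments. A position of a parallel node belongs to both children if its event is in $cs$, and to exactly one otherwise.

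**Lemma 2.5 (Witness Structure).**

1. All nodes below a terminated node are terminated. All nodes below a quiescent node are quiescent or terminated. Quiescent nodes occur only if the root is quiescent.
2. A quiescent root accepts a spare event if, and only if, some quiescent call does.
3. Two calls of the same occurrence of a variable lie in different iterations of a loop. The earlier call is terminated, and its positions precede those of the later one.
4. A position that carries a spare event belongs to exactly one call.

*Proof.* Part (1) follows by inspecting the clauses. Parts (2) and (4) follow by induction, since spare events are never synchronised and constants use only named events. For (3), the lowest common ancestor of the two calls has two children for the same subterm, so it is a loop node. The earlier child is terminated, and (1) applies. ∎

## 3 Generic Actions

In this section we define the interpretations on which laws will be tested. We fix a law $t\sqsubseteq u$, and number the occurrences of variables in $u$ from $1$ to $n$. The *colour* of a value is the set of predicate symbols that it satisfies.

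An *outcome* is $\Uparrow$, or a signal $\checkmark s'$, or a subset of $N$. For a status $z$, we write $\lfloor z\rfloor$ for $z\cap N$ if $z$ is quiescent, and for $z$ otherwise.

**Definition 3.1 (Tables).** A *table* $(U,\theta)$ consists of a finite set $U$ of coloured values and a set $\theta$ of *facts* $(i,s,y)$. Here $i$ is an occurrence, $s$ is a state, and $y$ is an outcome. All values in $s$ and $y$ lie in $U$. If $i$ is an occurrence of a productive variable, then $y$ is not a termination signal.

A fact describes something that a component can do without communicating. All its other behaviour will be announced.

**Definition 3.2 (Generic Interpretation).** Let $(U,\theta)$ be a table. Let $F$ be a disjoint set of *fresh values*, which is either empty or has infinitely many values of each colour. The interpretation $\mathcal G(U,\theta,F)$ has the values $U\cup F$.

Each class $\kappa$ contains one event $\kappa_J$ for every $J\subseteq\{1,\dots,n\}$. The spare class also contains the *markers*

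$$\mathit{busy},\qquad \mathit{begin}(i,s),\qquad \mathit{next}(i),\qquad \mathit{done}(i,y),$$

where $s$ is any state and $y$ is $\bullet$ or any outcome. The *letters* are the named events and the events $\kappa_\emptyset$.

The action for $X$ has the following transitions, for each occurrence $i$ of $X$ in $u$, each state $s$, each letter $a$, and each outcome $y$:

$$
\begin{aligned}
&\mathit{root}(s)\xrightarrow{\mathit{begin}(i,s)}\mathit{ready}(i)\xrightarrow{\ a\ }\mathit{acted}(i)\xrightarrow{\mathit{done}(i,\bullet)}\mathit{idle}(i)\xrightarrow{\mathit{next}(i)}\mathit{ready}(i),\\
&\mathit{acted}(i)\xrightarrow{\mathit{done}(i,y)}\mathit{end}(i,y),\\
&\mathit{root}(s)\xrightarrow{\ \tau\ }\mathit{end}(i,y)\qquad\text{if }(i,s,y)\in\theta .
\end{aligned}
$$

The node $\mathit{end}(i,\checkmark s')$ has only the transition $\checkmark s'$, and $\mathit{end}(i,\Uparrow)$ has only a $\tau$ loop. The node $\mathit{end}(i,E)$ accepts exactly $E\cup\{\kappa_J : i\in J\}$, where $\kappa$ ranges over all classes, and each of these events leads to a node $\mathit{dead}$. Every node other than an $\mathit{end}$ node has a $\mathit{busy}$ transition to $\mathit{dead}$.

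Variables declared productive are productive here, so $\mathcal G(U,\theta,F)$ is an interpretation. The markers around a letter fix the moment at which a call performs it. The events $\kappa_J$ represent the ways in which quiescent calls can share an accepted event. The marker $\mathit{busy}$ exposes a call that has come to rest anywhere other than an $\mathit{end}$ node.

**Definition 3.3 (Canonical Observations).** A non-partial observation in $\mathcal G(U,\theta,F)$ is *canonical* if:

1. its entry state lies in $U^k$;
2. no fresh value occurs twice among the exit states shown in its $\mathit{done}$ markers; and
3. if it is quiescent, then it does not accept $\mathit{busy}$.

**Example 3.4.** Let $k=0$, and consider $(X;Y)\sqcap(Y;X)\sqsubseteq X\,|||\,Y$, where $|||$ is parallel composition with no synchronisation. This holds when $X$ and $Y$ are single events. In a generic interpretation, the right-hand side can terminate after

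$$\mathit{begin}(1)\ a\ \mathit{done}(1,\bullet)\ \ \mathit{begin}(2)\ a\ \mathit{done}(2,\checkmark)\ \ \mathit{next}(1)\ a\ \mathit{done}(1,\checkmark).$$

With the empty table, the left-hand side cannot cover this observation, because the two calls overlap. ∎

## 4 Reducing Laws to Generic Instances

We now prove that every failure of a law is reflected in a generic interpretation.

**Theorem 4.1 (Generic Instances).** Let $\mathcal W$ be a witness, in an interpretation $\mathcal I$, of a non-partial observation $o=(s_0,w,z)$ of $u$. Let $U$ be a finite set that contains the values in $s_0$, and the values in the entry and exit states of all non-partial silent calls. Then there are a table $(U,\theta)$ and a canonical observation $\hat o$ of $u$ in $\mathcal G(U,\theta,F)$ such that

$$t\text{ covers }\hat o\text{ in }\mathcal G(U,\theta,F)\quad\Longrightarrow\quad t\text{ covers }o\text{ in }\mathcal I .$$

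This holds for infinite $F$, and also for $F=\emptyset$ if $U$ contains every value in $\mathcal W$.

The proof lifts $\mathcal W$ to the generic interpretation, and then lowers a covering witness of $t$ back to $\mathcal I$.

### 4.1 Lifting the Implementation

The values of $U$ keep their colours from $\mathcal I$. For each non-partial silent call of $\mathcal W$, with occurrence $i$, entry state $s$ and status $z'$, we put $(i,s,\lfloor z'\rfloor)$ into $\theta$. We then transform $\mathcal W$ in three steps.

*States.* Consider the exit state of each terminated call that is not silent. In each register whose value is outside $U$, replace that value by a fresh value of the same colour, used nowhere else. Let $h$ fix $U$, and map each of these fresh values to the value it replaces. Keep $s_0$ and the exit states of silent calls, and recompute all other states by Definition 2.4.

The clauses only copy values. Hence $h$ maps each new state to the old one, every condition evaluates as before, and values in $U$ are unchanged. In particular, non-partial silent calls keep their entry states.

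*Traces.* Replace each position $p$ of $w$ by a *block*, which consists of some opening markers, one letter, and some closing markers. The letter is $w_p$ if this event is named, and $\kappa_\emptyset$ if it lies in class $\kappa$. Each call $c$ that occupies $p$ contributes one marker of each kind. If $c$ is a call of occurrence $i$, these are as follows.

- The opening marker is $\mathit{begin}(i,s)$ if $p$ is the first position of $c$, where $s$ is its new entry state. Otherwise it is $\mathit{next}(i)$.
- The closing marker is $\mathit{done}(i,\lfloor z'\rfloor)$ if $p$ is the last position of $c$, where $z'$ is its status, with the new exit state if it is terminated. Otherwise it is $\mathit{done}(i,\bullet)$.

The markers contributed by $c$ form its *session*. We write $\hat w$ for the resulting trace, and identify $p$ with the position of its letter in $\hat w$. Each node now occupies its old positions, together with the markers of the calls below it.

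*Acceptances.* A quiescent call of occurrence $i$ that accepted $E$ now accepts $(E\cap N)\cup\{\kappa_J:i\in J\}$. The acceptance sets above it are recomputed.

Every call now carries an observation of its generic action. A non-silent call follows the marker transitions, and a silent call is partial or uses its fact.

The inner nodes still satisfy their clauses, for three reasons. Markers are not synchronised, and each letter lies in the same synchronisation sets as the event it replaces. Blocks are contiguous, so sequential order is kept. Finally, a node has an empty trace exactly when it had one before, as the clauses for $\Box$ and $\mathsf{while}$ require.

We therefore have a witness of an observation $\hat o=(s_0,\hat w,\hat z)$ of $u$. It is canonical, by construction and Lemma 2.5(2).

### 4.2 Lowering the Specification

Suppose that $t$ covers $\hat o$. Let $\mathcal W'$ be a witness of the covering observation. Its trace $\hat w'$ is a prefix of $\hat w$, and equals $\hat w$ unless $\mathcal W'$ is divergent. For each call of $\mathcal W'$, fix a path in the generic action that yields its observation. For terminated and divergent calls we can take this path to finish at an $\mathit{end}$ node.

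**Lemma 4.2 (Sessions).** Let $d$ be a call of $\mathcal W'$ that leaves its root. Then there is a call $c$ of $\mathcal W$, with the same variable, whose lifted entry state is the entry state of $d$, such that:

1. the letters of $d$ occupy an initial segment of the positions of $c$, except that after all these positions $d$ may perform one named event that $c$ accepts;
2. if $d$ reaches $\mathit{end}(i,y)$, then $c$ is a call of occurrence $i$, its lifted status $z'$ has $\lfloor z'\rfloor=y$, and $d$ has by then performed letters at exactly the positions of $c$.

*Proof.* Neither $\mathit{busy}$ nor any $\kappa_J$ with $J\neq\emptyset$ occurs in $\hat w$. After reaching $\mathit{end}(i,E)$, therefore, $d$ can perform at most one event, and that event lies in $E$.

If $d$ leaves its root by $\tau$, then it uses a fact. We take for $c$ a silent call that produced this fact.

Otherwise $d$ performs some $\mathit{begin}(i,s)$. We take for $c$ the call whose session starts with that marker. By Lemma 2.5(3), the sessions with index $i$ do not overlap, and all but the last end with a termination signal.

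We show, by induction on their order, that each of these sessions is performed within $\hat w'$ by a single call. When a session starts, every call that has performed a marker with index $i$ has already passed some $\mathit{done}(i,\checkmark s')$. Such a call performs no further markers. The session contains only one $\mathit{begin}$ marker, so only the call that performs it can perform the others. By Lemma 2.5(4), that call does perform all those in $\hat w'$.

A call performs at most one $\mathit{begin}$ marker. Hence the markers of $d$ are exactly the part of the session of $c$ that lies in $\hat w'$.

Between an opening marker and its next closing marker, $d$ performs one letter. The only letter between these markers in $\hat w$ is the letter of their block. If $\hat w'$ ends before the closing marker, this is still the only letter available to $d$. Between $\mathit{done}(i,\bullet)$ and $\mathit{next}(i)$, the call performs nothing. Both statements follow. ∎

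*Proof of Theorem 4.1.* Every value in $\mathcal W'$ lies in $U$ or is shown in a closing marker of $\hat w$, so $h$ is defined on it. Apply $h$ to all states in $\mathcal W'$, delete the markers, and restore the event $w_p$ at each letter position $p$. We show that this gives a witness in $\mathcal I$, once the acceptance sets are adjusted.

*Calls.* A partial call carries a real observation, by Lemma 4.2(1) and (H). This includes a call that stays at its root, whose trace is empty. A terminated or divergent call now carries the observation of the corresponding call $c$, by Lemma 4.2(2).

Quiescent calls occur only when $\mathcal W'$ is quiescent. Its root then accepts a subset of $\hat z$, and so does not accept $\mathit{busy}$. By Lemma 2.5(2), no quiescent call accepts $\mathit{busy}$. Each quiescent call $d$ therefore rests at a node $\mathit{end}(i,E)$. By Lemmas 4.2(2) and 2.5(3), it corresponds to the unique quiescent call $c$ of occurrence $i$ in $\mathcal W$. We give $d$ the observation of $c$, and recompute the acceptance sets above it.

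*Inner nodes.* The map $h$ preserves colours and commutes with copying, so all requirements on states are kept. Deleting markers and restoring events preserves concatenations and merges. Empty traces stay empty.

The remaining case is a quiescent $\Box$ node with a non-empty trace, which must stay non-empty. If this trace contains a marker, then the call that performs it is terminated or quiescent, by Lemma 2.5(1). That call has reached an $\mathit{end}$ node through $\mathit{acted}(i)$, so it has also performed a letter. The trace does stay non-empty.

*Covering.* If $\mathcal W'$ is divergent, then the lowered witness diverges on a prefix of $w$. If it is terminated, then the lowered witness has trace $w$ and status $z$. In both cases $t$ covers $o$.

If $\mathcal W'$ is quiescent, we compare acceptance sets. For a named event $e$, put $\hat e=e$. For an event $e$ of class $\kappa$, put $\hat e=\kappa_J$, where

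$$J=\{\,i:\ \mathcal W\text{ has a quiescent call of occurrence }i\text{ that accepts }e\,\}.$$

In both witnesses, a quiescent leaf accepts $e$ in $\mathcal I$ exactly when its generic version accepts $\hat e$. The events $e$ and $\hat e$ lie in the same synchronisation sets, so by induction the same holds at every quiescent node.

If the lowered root accepts $e$, then the root of $\mathcal W'$ accepts $\hat e$. Hence $\hat e\in\hat z$, and so $e\in z$. Thus $t$ covers $o$. ∎

## 5 Fresh Values and Decidability

A generic interpretation may still have infinitely many values. We cannot simply recycle a finite supply, because the specification could keep an old value and later pass it off as a new one. In this section we solve this by invalidating old values, and then prove the main theorem. The size of a law includes that of its signature.

**Lemma 5.1 (Checking a Table).** Whether $t$ covers every canonical observation of $u$ in $\mathcal G(U,\theta,F)$ is decidable in space exponential in $|U|$ and the size of the law.

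*Proof.* We use the standard operational semantics of CSP [3], with the state passed along. A configuration records which subterms are active, and the current node of each active variable or constant. For each active parallel composition, it also records the entry state and the exit state of any finished operand.

One adjustment is needed, since unfolding a star must not create divergence. A silent iteration can produce only values that were in its entry state or lie in $U$. A run of consecutive silent iterations therefore visits at most $D=(k+|U|)^k$ states, and any longer run can be shortened. We give each star a counter, and make it exit after $D$ consecutive silent iterations. The resulting transition systems have exactly the observations of Definition 2.4.

A configuration consists of polynomially many control bits and at most $r$ stored values, for a polynomial bound $r$. If $F=\emptyset$, both systems are finite and of exponential size.

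Suppose now that $F$ is infinite. Starting from a state in $U^k$, a fresh value can enter a configuration only through a marker $\mathit{done}(i,\checkmark s')$. We say that this marker *introduces* it. Take $r+k$ *names* of each colour, and one further value $\bot_\gamma$ for each colour $\gamma$. We define two finite systems.

- $u^\circ$ is the system of $u$, with names in place of fresh values. The names introduced by a marker must be distinct, and must not be stored in the current configuration.
- $t^\circ$ is the system of $t$, with names and the values $\bot_\gamma$ in place of fresh values. When a marker introduces a name, all copies of that name stored before the step are overwritten by the $\bot_\gamma$ of its colour.

We *decode* an observation of $u^\circ$ by assigning a new fresh value, of the right colour, to each introduction of a name. Every other use of the name refers to its latest introduction.

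The system $u^\circ$ never reintroduces a name that it stores. Its runs therefore decode to runs of $u$ in which no fresh value is introduced twice. Conversely, every such run of $u$ can be given names, since at most $r$ are stored and at most $k$ are needed at once. Decoding recovers the run up to a colour-preserving permutation of $F$, and such a permutation is a symmetry of the generic interpretation.

Now fix a trace of $u^\circ$, and consider a run of $t$ along its decoding. Represent each stored fresh value by its name if that name has not been introduced again, and by $\bot_\gamma$ otherwise. A value of the second kind never appears in the rest of the decoded observation. Nor does it occur in $\theta$. Its only effect on the run is therefore through its colour. This representation matches the steps of $t$ along the decoded trace with the steps of $t^\circ$ along the named trace, in both directions, including $\tau$ steps.

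Acceptance sets without $\mathit{busy}$ contain no markers, and so mention no values. An exit state of $t$ equals that of the decoded observation exactly when their representations are equal. It follows that $t$ covers all canonical observations of $u$ if, and only if, $t^\circ$ covers all non-partial observations of $u^\circ$ that start in $U^k$ and do not accept $\mathit{busy}$.

In either case we have two finite systems of exponential size. To find an uncovered observation, guess a run of the implementation step by step. Maintain the set of configurations that the specification can reach on the same trace, and abandon the run if one of them can diverge. At the end, compare statuses. This takes nondeterministic exponential space, and Savitch's theorem completes the proof. ∎

The next lemma shows that, without two of the operators, productivity can be assumed.

**Lemma 5.2 (Enforcing Productivity).** Suppose that the law has no external choice, and that $u$ has no while loop. If the law holds whenever all variables are productive, then it is valid.

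*Proof.* Given an interpretation, add a new spare event $\mathit{tick}$, and replace each action $P$ assigned to a variable by the productive action $P\,;\mathsf{Do}(\mathit{tick})$.

Take a witness of a non-partial observation $o$ of $u$ in the original interpretation. It is finite. Append $\mathit{tick}$ to the trace of each terminated call, and pad the traces of the inner nodes accordingly. At a parallel node, the ticks of each child can be placed in any way that respects the order of that child's trace. No clause in use requires a trace to be empty. We obtain an observation of $u$ in the new interpretation, with the same status as $o$.

By assumption, $t$ covers this observation. In a covering witness no quiescent call accepts $\mathit{tick}$, by Lemma 2.5(2). Deleting the ticks therefore turns each call into an observation of the original action. It also preserves all clauses, since $t$ has no external choice. Hence $t$ covers $o$. ∎

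**Theorem 5.3 (Decidability of Laws).** Each of the following problems is EXPSPACE-complete.

1. Given a law $t\sqsubseteq u$ in which every variable inside a loop of $u$ is declared productive, decide whether it is valid.
2. Given any law and a number $m$ in unary, decide whether the law holds in all interpretations with at most $m$ values.
3. Given a law $t\sqsubseteq u$ with no external choice, and with no while loop in $u$, decide whether it is valid.

*Proof.* For (1), take $F$ infinite. We claim that the law is valid exactly when the check of Lemma 5.1 succeeds for every table with $|U|\le k(2n+1)$. Necessity holds because generic interpretations are interpretations.

For sufficiency, take any witness of a non-partial observation of $u$. An occurrence outside all loops has at most one call. An occurrence inside a loop is productive, so its silent calls are not terminated, and by Lemma 2.5(3) it has at most one. There are thus at most $n$ silent calls. Their entry and exit states, with $s_0$, contain at most $k(2n+1)$ values. Theorem 4.1 now shows that $t$ covers the observation.

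A table has at most exponential size, so the tables can be enumerated, up to renaming of $U$, in exponential space.

For (2), we check all tables with $|U|\le m$, taking $F=\emptyset$. These generic interpretations have at most $m$ values. Sufficiency follows from Theorem 4.1 with $U=V$. Problem (3) reduces to (1) by Lemma 5.2.

For hardness, we use the theorem of Mayer and Stockmeyer [11] that equivalence of regular expressions with union, concatenation, star and interleaving is EXPSPACE-complete. Inclusion is then also EXPSPACE-hard, since $r_1$ and $r_2$ are equivalent exactly when $ar_1+br_2\subseteq ar_2+br_1$, for distinct letters $a$ and $b$.

Read each expression as a term with $k=0$ and no variables. Such a term has no divergences, and its terminated traces form the language of the expression. The term $r_2;\mathsf{Stop}$ has every non-terminated observation of $r_2$, and no terminated one. Hence $r_1\sqcap(r_2;\mathsf{Stop})\sqsubseteq r_2$ is valid exactly when the language of $r_2$ is included in that of $r_1$. This law falls under all three cases. ∎

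Case (2) with $k=0$ decides every law of stateless CSP over our operators. The proof also allows richer tests in two situations.

**Corollary 5.4 (Arbitrary Predicates).** Allow predicates of any arity, including equality. Then problem (2) remains decidable, and so does validity of laws in which $u$ has no loop.

*Proof.* When $F=\emptyset$, the map $h$ is the identity, and the proofs do not use that predicates are unary. A table need only record the predicates on $U$. If $u$ has no loop, then a witness has at most $n$ calls, and contains at most $k(n+1)$ values. We take all of them as $U$. ∎

## 6 Iteration without Productivity

The negative result of this section uses the three features that Theorem 5.3 removes in turn: unproductive variables in a loop, unbounded state, and external choice. A chain of silent state changes can store a word, which the specification may read while it produces a second word as its trace. External choice lets a law single out the runs in which the chain is silent.

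**Theorem 6.1 (No Complete Calculus).** The set of valid laws is not recursively enumerable. This holds already for laws with one register, built from variables, $\mathsf{Skip}$, $\mathsf{Do}$, $\sqcap$, sequential composition, star, and a single external choice.

*Proof.* Take an instance of Post's correspondence problem [18], given by non-erasing morphisms $g_1,g_2:B^*\to A^*$. The instances with no solution do not form a recursively enumerable set.

For a non-erasing morphism $g$, the relation $R_g=\{(x,y):x\ne g(y)\}$ is rational, since

$$R_g=\{(g(j),j):j\in B\}^*\cdot\Big((A^+\times\{\varepsilon\})\ \cup\ \bigcup_{j\in B}\big((A^*\setminus g(j)A^*)\times jB^*\big)\Big).$$

Put $R=\{(\varepsilon,\varepsilon)\}\cup R_{g_1}\cup R_{g_2}$. Then $R=A^*\times B^*$ exactly when the instance has no solution.

Write a rational expression for $R$ over the generators $(a,\varepsilon)$, $(\varepsilon,j)$ and $(\varepsilon,\varepsilon)$. Translate these to $\mathsf{Do}(a)$, a variable $X_j$, and $\mathsf{Skip}$. Translate union, product and star to $\sqcap$, $;$ and $^*$. Call the resulting term $T_R$.

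Let $T_A$ be the internal choice of the $\mathsf{Do}(a)$ for $a\in A$, and $T_B$ that of the $X_j$ for $j\in B$. Let $Z$ be another variable, and let $c\notin A$ be a named event. No variable is declared productive. We claim that

$$
(T_A^*;T_B^*)\ \sqcap\ \Big(T_A^*;\big((T_B^*;Z)\,\Box\,\mathsf{Do}(c)\big)\Big)\ \sqcap\ (T_R;Z)\quad\sqsubseteq\quad T_A^*;T_B^*;Z
$$

is valid if, and only if, $R=A^*\times B^*$.

Suppose first that $R=A^*\times B^*$, and take a non-partial observation of the right-hand side. If it does not reach $Z$, then it is an observation of the first operand on the left.

Otherwise, $T_A^*$ terminates with a trace $x$ and an unchanged state. It is followed by terminated calls of $X_{j_1},\dots,X_{j_m}$, and then by a call of $Z$. The second operand has this observation too, unless all these calls are silent and the call of $Z$ is quiescent.

In that remaining case, $(x,j_1\cdots j_m)\in R$. So $T_R$ can make the same silent calls in the same order, interleaved with the events of $x$, which do not change the state. It terminates in the entry state of $Z$ with trace $x$. The third operand then has the observation.

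Conversely, suppose that $(x,j_1\cdots j_m)\notin R$, and take $V=\{0,\dots,m\}$. In a state $l<m$, let $X_{j_{l+1}}$ terminate silently in state $l+1$. In state $m$, let $Z$ behave as $\mathsf{Stop}$. In all other cases, let the variables behave as $\mathsf{Do}(c)$.

The right-hand side has the observation $(0,x,\emptyset)$. The left-hand side has no divergences, so to cover this observation it must have it too. The event $c$ does not occur in $x$. The only quiescent leaf that can then accept nothing is a call of $Z$ in state $m$.

The first operand contains no $Z$. In the second, the trace below the external choice would be empty, and so $c$ would be accepted. In the third, $T_R$ would have to terminate in state $m$ with trace $x$. This requires exactly the calls $X_{j_1},\dots,X_{j_m}$, and hence $(x,j_1\cdots j_m)\in R$. The law therefore fails. ∎

It follows that no sound proof system with a recursively enumerable set of theorems derives every valid law. The counterexamples above have finitely many states, so the result persists if validity is restricted to finite state spaces. By Theorem 5.3(2), there is no computable bound on the number of states that they need.

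The validity argument does not use (H), or any feasibility property of the variables. The theorem therefore also applies when variables range over the wider class of contracts in [1].

## 7 Verification Strategy for Laws

The results give a fixed strategy for any law covered by Theorem 5.3. We choose event classes and registers from the regions of its synchronisation sets and name sets. We then enumerate the tables, and run the check of Lemma 5.1 on each. If every check succeeds, the law is proved. If one fails, its generic interpretation is a counterexample.

This decides, for instance, commutativity and associativity laws for parallel composition, step laws with finitely many prefixes, and laws that move productive components into or out of concurrent loops. A failing table also shows which silent behaviour breaks a law.

**Example 7.1 (External Choice Distributivity).** Let $k=0$, and consider

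$$(X;Z)\,\Box\,(Y;Z)\ \sqsubseteq\ (X\,\Box\,Y);Z .$$

The occurrences $1,2,3$ on the right are $X,Y,Z$. Omitting the unique state, take the table with the facts $(1,\checkmark)$ and $(3,\emptyset)$.

On the right, $X$ terminates silently and $Z$ rests at $\mathit{end}(3,\emptyset)$. This is a canonical observation with the empty trace. On the left, quiescence with the empty trace requires $Y;Z$ to be quiescent as well. The table has no fact for $Y$, so $Y$ rests at its root and accepts $\mathit{busy}$. The check fails.

If $X$ and $Y$ are declared productive, this table is no longer permitted. That is the side condition under which the law is proved in [1]. ∎

## 8 Conclusion

We have shown that the laws of concurrent reactive programs are decidable, over all state spaces and event sets, when iterated components are productive. The complexity is the same as that of comparing regular expressions with interleaving. We have also shown that no effective calculus captures the laws of unrestricted components.

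The operators, the role of productivity, and the aim of proving laws automatically come from Foster et al. [1]. The closest decidability results are those of Kozen and Smith [5], for programs with tests, and of Meyer and Rabinovich [6], for identities with interleaving. Neither treats synchronisation, refusals or divergence. De Nicola [7] and van Glabbeek [8] axiomatise closed, recursion-free CSP. Chen, Fokkink and van Glabbeek [9] axiomatise open terms in failures semantics, for prefix and choice. Aceto et al. [10] decide the equations of a recursion-free fragment of CCS under bisimilarity, by substituting terms that identify the variables.

Showing the start and end of a component is an established idea, found in work on pomsets and interleaving identities [6, 14] and in ST semantics [15]. What §3 and §4 add is a treatment of synchronised events, acceptance sets, state and silent behaviour that is exact for failures-divergences refinement. Our restrictions on data follow the theory of data independence [13]. The reuse of names in Lemma 5.1 follows the session automata of Bollig et al. [12].

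Theorem 6.1 rests on the classical undecidability of universality for rational relations [16]. It is related to Cohen's undecidability result for Kleene algebra with commutativity hypotheses, reported by Kozen [17]. Our laws have no hypotheses: silent actions commute with events, and external choice detects silence.

Several questions remain. The decision procedure does not cover hiding, renaming, infinite choices, explicit data in communications, or infeasible contracts such as Miracle. With unbounded state and loops, it is limited to unary predicates and copying assignments. The proofs have not been mechanised. A formalisation of Theorem 4.1 in Isabelle/UTP, connected to a finite-state checker, would give a certified and complete tactic for the laws considered here.
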